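# Total spaces of SU(2)-bundles over 3-connected 8-manifolds: homotopy types, diffeomorphism types and free actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the homotopy type of every 3-connected total space of a principal SU(2)-bundle over a 3-connected 8-dimensional Poincaré complex, and list the types that occur over each base. For smooth bases we classify the total spaces up to homeomorphism and diffeomorphism. As a consequence, we determine all closed 3-connected 11-manifolds that admit a free smooth SU(2)-action.

## 1. Introduction

### Notation

Let $M=(\bigvee^k S^4)\cup_L e^8$ be an oriented 3-connected Poincaré complex. Put $H=H^4(M)\cong\mathbb Z^k$, with intersection form $y\cdot z$ and signature $\sigma$. Let $\nu\in\pi_7(S^4)$ be the attaching map of $\mathbb HP^2$, whose cells we orient by $u=-c_2(\text{Hopf bundle})$ and $u^2$.

A class $y\in H$ gives a map $\hat y:\bigvee S^4\to S^4$. The element $L_y=\hat y\circ L$ has Hopf invariant $y\cdot y$ and stable class $\tau(y)\nu$, where $\tau:H\to\mathbb Z/24$ is linear. Choose $t\in H$ with
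$$\tau(y)\equiv t\cdot y\pmod{24}\qquad\text{for all }y\in H.$$
Then $t$ is characteristic, that is, $t\cdot y\equiv y\cdot y\pmod 2$.

Write $p=p_1/2$ for the spin characteristic class. If $M$ is smooth we take $t=p(M)$, as we may by Wall [W1]. A unimodular lattice with a characteristic vector $t$ comes from a closed smooth $M$ exactly when $\hat A=(t\cdot t-\sigma)/224$ is an integer [W1, EK]. This integer is the $\hat A$-genus of $M$.

For a principal SU(2)-bundle $E\to M$ put $\psi=-c_2$. The classes of bundles with $E$ 3-connected are exactly the primitive solutions of
$$\psi\cdot\psi\equiv t\cdot\psi\pmod{24};\tag{1}$$
see [BGS, §4]. A *total space* will mean such a 3-connected $E$. Let $d=d(E)\ge0$ be the divisibility of $t$ in $H/\mathbb Z\psi$, with $d=0$ if $t$ vanishes there.

We use the following models.

- $X_d$ is the linear $S^7$-bundle over $S^4$ with $p=d$. Thus $X_0=S^4\times S^7$, and $rX_0$ denotes the connected sum of $r$ copies.
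- $\Sigma$ is the boundary of the $E_8$-plumbing of signature $8$. It generates $\Theta_{11}\cong\mathbb Z/992$ [KM].
- For $\varepsilon\in\{0,1\}$, the complex $K_{d,\varepsilon}=(S^4\vee S^7)\cup e^{11}$ has attaching map
$$[\iota_4,\iota_7]+d\,\iota_7\rho+6\varepsilon\,\iota_4\nu\rho .$$
Here $\rho=\pm\nu_7$ generates $\pi_{10}(S^7)$. Its sign is fixed in §4 and does not affect the homotopy type. In the notation of [BGS] this complex is $E_{d,6\varepsilon,0}$. We have $K_{d,0}\simeq X_d$.

Between manifolds, $\cong$ means orientation-preserving diffeomorphism.

### Previous results

Basu, Ghosh and Sau [BGS] proved that total spaces exist for $k\ge3$, and that $E\simeq(k-1)X_0$ if $L$ is stably trivial. They gave normal forms for a class of 11-dimensional complexes containing all total spaces. They also computed a stable invariant $\lambda$ of $E$, which is $\gcd(d,24)$ in our notation, and proved realization results for $\lambda$ when $k\ge7$, some of them for $k\ge5$. Their normal forms contain further, unstable parameters, which they do not determine for a general total space.

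Basu and Ghosh [BG] construct sphere fibrations whose total spaces are connected sums of sphere products. Huang and Theriault [HT], and Chenery and Theriault [CT], decompose fibrations pulled back along a collapse $M\#N\to M$. In our dimension, the main theorem of [CT] requires $H_4(M)$ to have rank one.

In the smooth category, Kawakubo [K] determined the homotopy 11-spheres with a free SU(2)-action, following Hsiang and Hsiang [HH]. This is the case $k=1$. The model for the general problem is Duan and Liang's classification of circle bundles over 4-manifolds [DL].

### New results

Put
$$\varepsilon(M)=\begin{cases}1&\text{if the form is even and }t\cdot t\equiv8\pmod{16},\\0&\text{otherwise.}\end{cases}$$
For smooth $M$, we have $\varepsilon(M)=1$ exactly when the form is even and $\sigma\equiv8\pmod{16}$.

**Theorem 1 (homotopy type).** *For $k\ge2$, every total space satisfies*
$$E\simeq K_{d,\varepsilon(M)}\,\#\,(k-2)X_0 .$$
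*Two total spaces, possibly over different bases, are homotopy equivalent if and only if they have the same $k$, the same $\varepsilon$, and*

- *the same $\gcd(d,24)$, if $k\ge3$;*
- *the same $\pm d \bmod 24$, if $k=2$.*

*Moreover, $E$ is homotopy equivalent to a connected sum of linear $S^7$-bundles over $S^4$ if and only if $\varepsilon(M)=0$.*

The proof also applies to non-principal $S^3$-fibrations, with $d$ and $\varepsilon$ defined as in §2.

**Theorem 2 (the types over a given base).** *Let $k\ge3$. The values of $\gcd(d,24)$ on total spaces over $M$ are exactly the products $g_2g_3$ with the following factors. If $t\in3H$ then $g_3=3$, and otherwise $g_3\in\{1,3\}$. The factor $g_2$ is given by the table.*

| Condition on $t$ | Values of $g_2$ |
|---|---|
| $t\notin2H$ (odd form) | $1,2,4,8$ |
| $t\in2H\setminus4H$ and $32\nmid t\cdot t$ | $2$ |
| $t\in2H\setminus4H$ and $32\mid t\cdot t$ | $2,4,8$ |
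| $t\in4H\setminus8H$ and $64\nmid t\cdot t$ | $4$ |
| $t\in4H\setminus8H$ and $64\mid t\cdot t$ | $4,8$ |
| $t\in8H$ | $8$ |

*For $k=2$, the homotopy types are the $X_d$ with $d=|\det(t,\psi)|$, where $\psi$ is a primitive solution of (1). As $M$ varies, exactly 13 homotopy types occur for $k=2$, exactly 8 for each odd $k\ge3$, and exactly 10 for each even $k\ge4$.*

Now let $M$ be closed and smooth. Orient the associated rank 4 vector bundle so that its Euler class is $\psi$, and orient $E$ as the boundary of its disc bundle. Choose $\alpha\in H$ with $\alpha\cdot\psi=1$, and define integers
$$n=1+t\cdot\alpha,\qquad s=\psi\cdot\psi,\qquad j=\frac{s-t\cdot\psi}{24},$$
$$f=s\binom n3+n(6n-5)j+30n\hat A.\tag{2}$$

**Theorem 3 (smooth classification).** *For total spaces over closed smooth bases the following hold.*

1. *Two total spaces are homeomorphic if and only if they have the same $(k,d,\varepsilon)$.*
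2. *They are orientation-preservingly diffeomorphic if and only if they also have the same $f\bmod\gcd(d,496)$.*
3. *The inertia group $I(E)=\{S\in\Theta_{11}:E\#S\cong E\}$ equals $2d\,\Theta_{11}$.*
4. *For each $d\equiv2\pmod4$ there is a smooth manifold $Z_d\simeq K_{d,1}$, depending only on $d$, such that for $k\ge2$*
$$E\cong\begin{cases}X_d\#(k-2)X_0\#2f\Sigma&\text{if }\varepsilon(M)=0,\\ Z_d\#(k-2)X_0\#2f\Sigma&\text{if }\varepsilon(M)=1.\end{cases}$$
*For $k=1$ we have $E\cong2f\Sigma$.*

For example, over $S^4\times S^4$ the class $\psi=(1,12j)$ gives $E\cong(S^4\times S^7)\#2j\Sigma$. The single homotopy type found in [BGS] over this base therefore comprises exactly 496 oriented diffeomorphism types of total spaces.

**Theorem 4 (free actions).** *A closed smooth 3-connected 11-manifold with fourth Betti number $r\ge1$ admits a free smooth SU(2)-action if and only if it is diffeomorphic to one of the following, where $d\ge0$ and $m\in\mathbb Z$:*

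1. *$X_d\#(r-1)X_0\#2m\Sigma$, where $m$ is even if $r$ and $d$ are both even;*
2. *$Z_d\#(r-1)X_0\#2m\Sigma$, where $d\equiv2\pmod4$ and $r\ge7$ is odd.*

We study $E$ through the 12-dimensional disc bundle that it bounds. The invariant $f$ extends the Eells–Kuiper invariant [EK] to a setting where $p$ is not torsion, in the spirit of Crowley and Nordström's work in dimension 7 [CN]. Its integrality comes from Witten's $E_8$-index argument [Wi]. Related fillings are used in [P1, P2] to identify homotopy spheres with non-free $S^3$-actions.

We use these standard facts throughout:

- $\pi_3(SO(7))\cong\pi_3(SO(8))\cong\mathbb Z$ via $p$, and $\pi_4(SO(7))=\pi_6(SO(5))=0$.
- $\pi_9(S^3)=\mathbb Z/3$ and $\pi_{10}(S^7)=\mathbb Z/24$.
- The Hopf invariant and the stable class identify $\pi_7(S^4)$ with the pairs of equal parity in $\mathbb Z\oplus\mathbb Z/24$.
- $\pi_i(G/O)=0$ for $i=3,7,11$, and $\pi_4(G/O)\to\pi_4(BO)=\mathbb Z$ is injective with image $24\mathbb Z$.

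## 2. Admissible coboundaries

Call a compact oriented smooth 12-manifold $W$ *admissible* if $W$ and $E=\partial W$ are 3-connected, $H_4(W)$ is free, $H_8(W)\cong\mathbb Z$, and all other reduced homology of $W$ vanishes.

Fix a generator $\mu\in H_8(W)$. Let $U\in H^4(W,E)$ be its Poincaré dual, and let $\psi\in H^4(W)$ be the image of $U$. For $y,z\in H^4(W)$ write $y\cdot z=\langle yz,\mu\rangle$.

Duality and the exact sequence of the pair show that $\psi$ is primitive, that $H_4(E)=\ker\psi$, and that $H^4(E)=H^4(W)/\mathbb Z\psi$. They also show that the homology of $E$ is free and concentrated in degrees $0,4,7,11$. Let $r$ be the rank of $H_4(E)$ and $d$ the divisibility of $p(E)$.

The disc bundle of a total space over a smooth base is admissible. It has $\mu=[M]$, $r=k-1$ and $p(W)=t+\psi$.

For Poincaré bases we need a replacement. A stable spherical fibration over a 3-connected complex has an additive first obstruction class in $H^4(-;\mathbb Z/24)$, which equals $p\bmod24$ for vector bundles. Let $\bar p$ denote this class for the inverse of the Spivak fibration. It is a homotopy invariant.

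**Lemma 5.** *Let $E\to M$ be an oriented $S^3$-fibration with $E$ 3-connected, and let $W_0$ be its mapping cylinder. Every integral lift of $\bar p(W_0)$ equals $p(W)$ for some admissible $W$ with $(W,\partial W)\simeq(W_0,E)$. For a principal bundle, $t+\psi$ is such a lift.*

*Proof.* By the Thom isomorphism, $(W_0,E)$ is a Poincaré pair. The lift gives a vector bundle reduction of its Spivak fibration over the 4-skeleton of $W_0\simeq M$. This reduction extends over the 8-cell because $\pi_7(G/O)=0$. Both $W_0$ and $E$ are simply connected, so the $\pi$–$\pi$ theorem [W2, Theorem 3.3] makes the resulting normal map normally bordant to a homotopy equivalence of pairs.

By [W1], $M$ is homotopy equivalent to a smooth handlebody with $p=t$, closed up by a cone. Hence $\bar p(M)=t\bmod24$. The vector bundle of a principal bundle has $p=-c_2=\psi$, which gives the last statement. ∎

Let $W$ be admissible and put $p=p(W)$. Choose $\alpha\in H_4(W)$ with $\psi(\alpha)=1$, and write
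$$p=n\psi+dx,\qquad n=p(\alpha),\qquad x(\alpha)=0.\tag{3}$$
If $d>0$, this determines $x$, and $x|_E$ is primitive. If $d=0$ and $r\ge1$, choose any $x$ with $x(\alpha)=0$ and $x|_E$ primitive. If $r=0$, take $x=0$.

Since $W\simeq(\bigvee S^4)\cup_Le^8$, with the 8-cell oriented by $\mu$, we can define $L_y$ and $\tau(y)$ as before.

**Lemma 6.**

(a) *If $d$ is even, then $n(x\cdot x)$ is even.*

(b) *If $3\nmid d$, then $n\tau(x)\equiv dn(x\cdot x)\pmod3$.*

*Proof.* (a) The fourth Wu class of $W$ is $p\bmod2$. The Cartan formula for $Sq^4(Ux)$ therefore gives
$$\psi\cdot x+x\cdot x\equiv p\cdot x\equiv n\,\psi\cdot x\pmod 2.$$
Multiply by $n$.

(b) Work mod 3 and put $\mathcal P=-P^1$. On $\mathbb HP^2$ we have $\mathcal Pu=u^2$, so $\tau(y)=\langle\mathcal Py,\mu\rangle$. For $z\in H^8(W,E;\mathbb Z/3)$, Wu's formula $P^1z=p_1z$ reads $\mathcal Pz=pz$.

Put $\omega(y)=\langle y\,\mathcal PU,[W]\rangle$ and $s=\psi\cdot\psi$. Applying Wu's formula to $Uy$ gives
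$$\omega(y)+\tau(y)=p\cdot y.$$
Since $\omega(\psi)=\tau(\psi)$, we get $\tau(\psi)=-p\cdot\psi$. The Adem relation gives $p\,\mathcal PU=\mathcal P\mathcal PU=2U^3$. Hence $\omega(p)=2s$ and $\tau(p)=p\cdot p+s$. Therefore
$$d\bigl(\tau(x)-d\,x\cdot x\bigr)=\tau(p-n\psi)-(p-n\psi)\cdot(p-n\psi)=(1-n^2)s.$$
Multiplying by $n$ makes the right side zero. ∎

Define
$$\varepsilon(W,\alpha)=\begin{cases}\tfrac12n(x\cdot x)\bmod2&\text{if }d\equiv2\pmod4,\\0&\text{otherwise,}\end{cases}$$
$$f(W,\alpha)=\frac{n^3\,\psi\cdot\psi}6-\frac{n^2\,p\cdot\psi}4+\frac{n\langle7p^2-p_2,\mu\rangle}{48}.$$

**The standard example.** The manifold $X_d\#(r-1)X_0$ bounds a boundary connected sum $V$ of $D^8$-bundles over $S^4$. The interior connected sum $V\#(S^4\times S^8)$ is admissible. Taking $\alpha$ to be the new 4-sphere gives $n=0$, so $\varepsilon=f=0$. For $r=0$ use $V=D^{12}$.

## 3. Gluing two coboundaries

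For a closed spin 12-manifold $Y$ and $y\in H^4(Y)$, put
$$F(y)=\frac{y^3}6-\frac{py^2}4+\frac{y(7p^2-p_2)}{48},$$
where classes of degree 12 are evaluated on $[Y]$. Direct expansion gives
$$F(y+z)=F(y)+F(z)+\tfrac12yz(y+z-p).\tag{4}$$

The number $F(y)$ is an integer [Wi]. We recall the argument. Since $BE_8\to K(\mathbb Z,4)$ is at least 15-connected, $y$ is the class of an $E_8$-bundle. On a root SU(2), the adjoint representation is the sum of 133 trivial representations, 56 standard ones and one adjoint representation. This gives
$$\mathrm{ch}(\mathrm{ad})-248=60y+6y^2+y^3/3.$$
The $\hat A$-class is $1-p/12+(7p^2-p_2)/1440+\cdots$. So the Dirac operator twisted by $\mathrm{ad}-248$ has index $2F(y)$. This index is even, because the twisting bundle is real and $12\equiv4\pmod8$.

The formulas for $\hat A_3$ and $L_3$ give the Eells–Kuiper identity
$$496\hat A(Y)+\frac{\sigma(Y)}8=\frac{pp_2-3p^3}{24}=-2F(p).$$
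Since $\hat A(Y)$ is even,
$$\sigma(Y)/8\equiv-2F(p)\pmod{992}.\tag{5}$$

**Proposition 7.** *Let $(W,\alpha)$ and $(W',\alpha')$ be admissible, and suppose $\partial W'\cong\partial W\#m\Sigma$. Then $(r,d,\varepsilon)=(r',d',\varepsilon')$, the numbers $f$ and $f'$ are integers, and*
$$m\equiv2(f'-f)\pmod{\gcd(2d,992)}.$$
*In particular, $\varepsilon$ and $f\bmod\gcd(d,496)$ depend only on the oriented boundary.*

*Proof.* Clearly $r=r'$ and $d=d'$. We may take $m\ge0$. Let $T$ be the boundary connected sum of $m$ copies of the $E_8$-plumbing, and form
$$Y=(W\natural T)\cup(-W').$$
By Mayer–Vietoris, $Y$ has free homology concentrated in degrees $0,4,6,8,12$, and $H_6(Y)=H_6(T)$. Thus $\sigma(Y)=8m$. The quotient $Y/T$ has the same $H^4$ as $Y$, and is homotopy equivalent to a complex with cells in dimensions $0,4,8,12$.

We first show that
$$py^2\equiv2y^3\pmod4\qquad\text{for all }y\in H^4(Y).\tag{6}$$
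The odd homotopy groups of $BU$ vanish, so $Y/T$ carries a virtual complex bundle $\zeta$ of rank zero with $c_2=-y$. Its odd Chern classes vanish, and so
$$\mathrm{ch}\,\zeta=y+(y^2-2c_4)/12+\cdots.$$
The Dirac operator on $Y$ twisted by $\zeta\otimes\zeta$ has index $(2y^3-4yc_4-py^2)/12$. Its integrality proves (6).

Extend $U$ and $U'$ by zero to classes $\psi,\psi'\in H^4(Y)$. Then
$$\psi\psi'=0,\qquad\psi z=\langle z,\mu\rangle,\qquad\psi'z=-\langle z,\mu'\rangle\qquad(z\in H^8(Y)).$$
Consequently $F(n\psi)=f$ and $F(n'\psi')=-f'$, so $f$ and $f'$ are integers.

If $d>0$, the classes $x$ and $x'$ both restrict to $p/d$ on the boundary. They glue to a class on $Y$, again called $x$. If $d=0$, put $x=0$ on $Y$. In both cases
$$p(Y)=n\psi+n'\psi'+dx.$$
For $d\equiv2\pmod4$, applying (6) to $x$ gives $n(x\cdot x)\equiv n'(x'\cdot x')\pmod4$. Hence $\varepsilon=\varepsilon'$.

Two applications of (4) give $F(p)=f-f'+F(dx)$. By (6) we can write $px^2=2x^3+4i$ with $i\in\mathbb Z$. Then
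$$F(dx)=dF(x)+\binom d3x^3-d(d-1)i.$$
Since $3\binom d3=d\binom{d-1}2$, the integer $F(dx)$ is divisible by $\gcd(d,496)$. Now apply (5). ∎

## 4. The homotopy type of the boundary

Call a closed oriented smooth 11-manifold *split of rank $r$* if the complement of a point is homotopy equivalent to $\bigvee^r(S^4\vee S^7)$.

**Lemma 8.** *If an orientation-preserving homotopy equivalence $N'\to N$ of split manifolds preserves $p$, then $N'\cong N\#m\Sigma$ for some $m$.*

*Proof.* The normal invariant in $[N,G/O]$ vanishes on the 4-skeleton, because $\pi_4(G/O)$ injects into $\pi_4(BO)$. It then vanishes on $N$, because $\pi_7(G/O)=\pi_{11}(G/O)=0$. In the surgery exact sequence [W2], the group $L_{12}(\mathbb Z)$ acts by connected sum with multiples of $\Sigma$. ∎

**Lemma 9.** *Let $N$ be split of rank $r\ge1$, with $p(N)=dx$ and $x$ primitive. Then $N\cong N_1\#(r-1)X_0$, where $N_1$ is split of rank one and the 4-spheres of the summands $X_0$ span $\ker x$. If $d>0$, then $N$ determines $N_1$ up to oriented diffeomorphism, and $I(N)=I(N_1)$.*

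*Proof.* Suppose $r\ge2$. Represent a primitive element of $\ker x$ by an embedded 4-sphere. Its normal bundle is trivial because $p$ vanishes on it. Let $C$ be the complement of an open tubular neighbourhood, and let $N'=C\cup(D^5\times S^6)$ be the result of surgery. Both are 3-connected.

By the relative Hurewicz theorem, $\pi_7(N,C)\cong\mathbb Z$, generated by a meridian disc. Since $H_7(N)$ is spherical, Poincaré duality shows that $\pi_7(N)\to\pi_7(N,C)$ is onto. So the meridian is null-homotopic in $C$, and the dual sphere $0\times S^6$ is null-homotopic in $N'$.

Haefliger's theorem [H] says that homotopic embeddings $S^a\to Q^b$ are isotopic if $2b>3(a+1)$ and the maps are $(2a-b+2)$-connected. It applies with $a=6$ and $b=11$, so the dual sphere is unknotted in a disc. Its framing is standard because $\pi_6(SO(5))=0$. Reversing the surgery gives $N\cong N'\#X_0$.

The pinch map $N\to N'$ shows that $H_7(N')$ is spherical. Thus $N'$ is split, and induction gives the decomposition.

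If $d>0$, then $N_1$ is obtained by attaching 5-handles to $N\times[0,1]$ along a basis of $\ker p$. The basis determines the framed attaching link up to isotopy, by general position and $\pi_4(SO(7))=0$. Changes of basis are realized by handle slides. So $N_1$ is well defined. Applying this to $N\#m\Sigma$ gives $I(N)=I(N_1)$. ∎

### Attaching maps in rank one

Let $N$ be split of rank one, and let $\gamma$ generate $\pi_4(N)$, with $p(\gamma)=d$. By Hilton's theorem and Poincaré duality, we can orient the 7-sphere $\beta$ so that the oriented top cell is attached by
$$[\gamma,\beta]+\beta\lambda+\gamma\theta,\qquad\lambda\in\pi_{10}(S^7),\quad\theta\in\pi_{10}(S^4).$$

Collapse $N$ onto the Thom space of the normal bundle of $\gamma$. This map has degree one on the top cell, kills $\gamma$, and takes $\beta$ to the bottom cell. Hence $\lambda$ is the image of the normal bundle under the $J$-homomorphism, up to a sign that depends only on orientation conventions. So $\lambda=d\rho$ for a universal choice of $\rho=\pm\nu_7$, which we now fix. The attaching map is
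$$[\gamma,\beta]+d\,\beta\rho+\gamma\theta.\tag{7}$$
For $X_d$, take $\gamma$ to be a section and $\beta$ a fibre. Projection to the base shows that $\theta=0$.

Let $\iota$ be the identity of $S^4$. For $B\in\pi_7(S^4)$, the self-equivalence $\beta\mapsto\beta+\gamma B$ of $S^4\vee S^7$ adds $[\iota,B]+dB\rho$ to $\theta$. Put
$$J_d=\{[\iota,B]+dB\rho:B\in\pi_7(S^4)\},$$
and define a homomorphism
$$\kappa:\pi_7(S^4)\to\pi_{10}(S^4)/J_d,\qquad\kappa(B)=[B\rho].$$
Let $\kappa_2$ and $\kappa_3$ be its 2-primary and 3-primary parts. The relations in the next lemma also appear in [BGS, §2]. We derive them geometrically in order to control their signs relative to $p$.

**Lemma 10.** *Let $B$ have Hopf invariant $h$ and stable class $c\nu$.*

(a) *We have $\kappa_2(B)=h\kappa_2(\nu)$, and $\gcd(d+2,4)$ annihilates $\kappa_2(\nu)$.*

(b) *We have $\kappa_3(B)=0$ if $3\mid d$ or if $c\equiv dh\pmod3$.*

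*Proof.* Consider the hypersurface $\{[v:w]:|v|=|w|\}$ in $\mathbb HP^3=P(\mathbb H^2\oplus\mathbb H^2)$. It is the normal sphere bundle of the line $w=0$. Since $p(\mathbb HP^3)=2u$, it is $X_2$.

Its projection to the other line preserves $u$, so it has degree one on a section. On a fibre it is the Hopf map $\pm\nu$. This projection kills the attaching map (7), so
$$[\iota,\nu]+2\nu\rho=0.$$
Put $\bar\nu=(-\iota)\circ\nu$. Composing with $-\iota$ gives $[\iota,\bar\nu]=2\bar\nu\rho$. Therefore
$$(d-2)\kappa(\nu)=0,\qquad(d+2)\kappa(\bar\nu)=0.$$

The elements $\nu$ and $\bar\nu$ have $(h,c)=(1,1)$ and $(1,-1)$, so they generate $\pi_7(S^4)$. Their difference is a suspension, and $\pi_9(S^3)=\mathbb Z/3$, so $3(\nu-\bar\nu)\rho=0$. Thus $\kappa_2(\nu)=\kappa_2(\bar\nu)$, which proves (a).

For (b), write $B=a\nu+b\bar\nu$ and work mod 3.

- If $d\equiv0$, then $\kappa_3$ kills both generators.
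- If $d\equiv1$, it kills $\nu$, and $c\equiv h$ means $b\equiv0$.
- If $d\equiv-1$, it kills $\bar\nu$, and $c\equiv-h$ means $a\equiv0$. ∎

Since $6\bar\nu\rho=6\nu\rho$, reversing both spheres gives $K_{d,\varepsilon}\simeq K_{-d,\varepsilon}$. Reversing $S^7$ and the top cell changes only the sign of $\theta$. So the sign of $\rho$ does not affect the homotopy type of $K_{d,\varepsilon}$.

**Proposition 11.** *Let $W$ be admissible with $r\ge1$. Then $E=\partial W$ is split, and $E\cong E_1\#(r-1)X_0$. There is an orientation-preserving homotopy equivalence $E_1\simeq K_{d,\varepsilon}$ under which $x$ is dual to $\iota_4$.*

*Proof.* By Smale's minimal handle theorem [S], $W$ has one 0-handle, $r+1$ handles of index 4, and one 8-handle. Let $V\simeq\bigvee S^4$ be the union of the 0-handle and the 4-handles. The attaching sphere of the 8-handle represents $L\in\pi_7(V)$.

The belt sphere of the 8-handle is a 3-sphere in the 3-connected manifold $E$. By general position it is unknotted in a disc. Surgery on it gives
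$$\partial V\cong E\#X_n\tag{8}$$
for some $n$, and the attaching sphere $L$ is a fibre of $X_n$.

The maps $H_4(\partial V)\to H_4(V)\to H_4(W)$ are isomorphisms. So a suitably oriented section of $X_n$ is a class $\alpha$ with $\psi(\alpha)=1$, and we may take $n=p(\alpha)$. We use this $\alpha$ in (3). By Proposition 7, the choice does not affect $\varepsilon$.

The punctured manifold $E$ has a cell structure with $r$ cells in each of the dimensions 4 and 7. Map it into $V$ using (8), and then to $\bigvee^rS^4$ by killing $\alpha$. The composite is an isomorphism on $H_4$, so it gives a retraction onto the 4-skeleton. Hence the 7-cells are attached trivially, and $E$ is split. Lemma 9 now gives
$$\partial V\cong E_1\#(r-1)X_0\#X_n.$$

Write the attaching map of $E_1$ as in (7), with $x(\gamma)=1$. The map $\hat x:\partial V\subset V\to S^4$ kills the sum of the attaching maps of these summands. It sends $\gamma$ to $\iota$, kills $\alpha$ and the 4-spheres of the summands $X_0$, and sends the fibre of $X_n$ to $\pm L_x$. With $B=\hat x\beta$, we obtain
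$$[\iota,B]+dB\rho+\theta\pm nL_x\rho=0.$$
Thus the class of $\theta$ modulo $J_d$ is $\mp\kappa(nL_x)$.

Lemmas 6(b) and 10(b) give $\kappa_3(nL_x)=0$. By Lemmas 6(a) and 10(a),
$$\kappa_2(nL_x)=n(x\cdot x)\kappa_2(\nu)$$
vanishes unless $d\equiv2\pmod4$. In that case it equals $2\varepsilon\kappa_2(\nu)=\kappa(6\varepsilon\nu)$, which is its own negative. So in every case $\theta\equiv6\varepsilon\nu\rho$ modulo $J_d$, and a change of $\beta$ finishes the proof. ∎

**Corollary 12.** *If admissible $W$ and $W'$ have the same $(r,d,\varepsilon)$, then $\partial W'\cong\partial W\#m\Sigma$ for some $m\equiv2(f'-f)\pmod{\gcd(2d,992)}$.*

*Proof.* For $r\ge1$, apply Proposition 11 and then Lemma 8 to the rank one summands. For $r=0$, both boundaries are homotopy spheres. The congruence is Proposition 7. ∎

## 5. Proofs of Theorems 1 and 3

**Lemma 13.** *For a principal bundle, take $W$ as in Lemma 5 with $p(W)=t+\psi$. Then $\varepsilon(W)=\varepsilon(M)$. If $M$ is smooth and $W$ is the disc bundle, then $f(W,\alpha)$ is given by (2).*

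*Proof.* By (3), $t=(n-1)\psi+dx$.

Suppose $d\equiv2\pmod4$. Changing $\alpha$ can change $n$ by $d$, so we may assume $n\equiv0$ or $1\pmod4$. If $n\equiv0$, then $\varepsilon(W)=0$, and the form is odd because $t\notin2H$. If $n\equiv1$, then $t\equiv2x\pmod4$. So the form is even and $t\cdot t\equiv4x\cdot x\pmod{16}$. In both cases $\varepsilon(W)=\varepsilon(M)$.

For other $d$ we must show $\varepsilon(M)=0$, and we may assume that the form is even. Then $4\mid d$ and $n$ is odd, so $t\equiv0$ or $2\psi\pmod4$. In the second case (1) gives $4\mid\psi\cdot\psi$. In both cases $16\mid t\cdot t$.

For a smooth disc bundle, $p_2(W)=p_2(M)+4t\psi+\psi^2$. Hence
$$p\cdot\psi=2s-24j,\qquad\langle7p^2-p_2,\mu\rangle=1440\hat A+16s-240j.$$
Substitution in the definition of $f$ gives (2). ∎

### Proof of Theorem 1

The formula for $E$ follows from Lemma 5, Proposition 11 and Lemma 13.

The invariant $\varepsilon$ does not depend on the orientation, or on the lift of $\bar p$ chosen in Lemma 5. Indeed, for $d\equiv2\pmod4$ the class $p-n\psi$ is divisible by 2, and
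$$8\varepsilon\equiv n\,(p-n\psi)\cdot(p-n\psi)\pmod{16}.$$
The right side is unchanged when a multiple of 24 is added to $p$.

If $r\ge2$, we can choose the lift so that its restriction to $E$ has divisibility $\gcd(d,24)$: in a suitable basis, replace $de_1$ by $de_1+24e_2$. If $r=1$, we use that $K_{d,\varepsilon}$ depends only on $\varepsilon$ and $\pm d\bmod24$. So the stated conditions imply homotopy equivalence.

Conversely, a homotopy equivalence $E\simeq E'$ preserves the rank and the class $\bar p$. This gives the conditions on $k$ and $d$. Since $H^4(W_0)\to H^4(E)$ is onto, we may choose the lifts in Lemma 5, and the orientations, so that the equivalence preserves $p$ and orientation. Lemma 8 and Proposition 7 then give $\varepsilon=\varepsilon'$.

Any connected sum of linear $S^7$-bundles over $S^4$ has an admissible coboundary with $\varepsilon=0$, constructed as in the standard example. The same argument shows that a total space homotopy equivalent to such a sum has $\varepsilon=0$. The converse holds because $K_{d,0}\simeq X_d$. ∎

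### The inertia group

**Proposition 14.** *If $E$ bounds an admissible $W$, then $I(E)=2d\,\Theta_{11}$.*

*Proof.* Proposition 7 with $W'=W$ gives $I(E)\subset2d\,\Theta_{11}$. For the reverse inclusion we may assume $d>0$. We construct an auxiliary bundle.

By the Chinese remainder theorem, choose a positive integer $n=cd$ such that
$$\gcd(c,62)=1,\qquad n\not\equiv2\pmod8,\qquad n\equiv0\text{ or }1\pmod{31}.$$
Write $2-n=2^ej$ with $j$ odd. Then $e\le2$. Put $s=24/2^e$ and $\sigma=(n-1)^2s$.

There is a unimodular lattice of signature $\sigma$ with a primitive vector $\psi$ of square $s$ such that $t=(n-1)\psi$ is characteristic:

- If $n$ is odd, then $s=24$. Take the sum of a hyperbolic plane and $\sigma/8$ copies of $E_8$, with $\psi=(1,12)$ in the hyperbolic plane.
- If $n$ is even, write $\sigma=s+8q$. Take the diagonal form with $\sigma+q$ entries $+1$ and $q$ entries $-1$. Give $\psi$ the coordinate 1 in each positive direction and 3 in each negative direction.

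Since $t\cdot t=\sigma$, these data come from a smooth manifold with $\hat A=0$. Since $s-t\cdot\psi=24j$, there is a total space $E^*$ over it with class $\psi$. Let $r^*$ be its fourth Betti number. We have $d(E^*)=0$, and (2) gives
$$f^*=jn(2n-1).$$
By our choices, $f^*/d$ is prime to 62. Comparing $E^*$ with the standard example by Corollary 12 gives $E^*\cong r^*X_0\#2f^*\Sigma$.

The disc bundle of $E^*$ has $p=n\psi$. Its handlebody $V$ is a boundary connected sum of disc bundles, because links of 3-spheres in $S^{11}$ are trivial. After handle slides, these bundles have $p=n,0,\dots,0$. So (8) gives
$$r^*X_0\#X_n\cong\partial V\cong E^*\#X_n\cong r^*X_0\#X_n\#2f^*\Sigma.$$
Hence $2f^*\Sigma$ lies in the inertia group of $N=E\#r^*X_0\#X_n$.

Now $N$ bounds the admissible manifold $W\natural V$. Since $d\mid n$, it has the same $d$ and $\varepsilon$ as $W$. By Corollary 12, $N$ differs from $E\#(r^*+1)X_0$ by a homotopy sphere, so the two have the same inertia group. By Lemma 9 this group is $I(E)$. Finally, $2f^*\Sigma$ generates $2d\,\Theta_{11}$. ∎

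### Proof of Theorem 3

By Corollary 12 and Proposition 14, admissible boundaries with the same $(r,d,\varepsilon)$ satisfy
$$E'\cong E\#2(f'-f)\Sigma.\tag{9}$$
In particular they are homeomorphic. Conversely, a homeomorphism preserves $r$ and $\varepsilon$ by Theorem 1. It preserves $d$ by Novikov's theorem on the topological invariance of rational Pontryagin classes. This proves (1). Parts (2) and (3) follow from (9), Lemma 13, and Propositions 7 and 14.

If $\varepsilon=0$, part (4) is (9) applied to the standard example. If $\varepsilon=1$, define
$$Z_d=E_1\#(-2f)\Sigma,$$
with $E_1$ as in Proposition 11. To see that this depends only on $d$, take two such admissible boundaries. Equalize their ranks by adding copies of $S^4\times D^8$ to one coboundary, which changes neither $f$ nor $E_1$. Then apply (9) and the uniqueness in Lemma 9. Family (C) in §7 shows that every $d\equiv2\pmod4$ occurs. ∎

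**A check in rank one.** For $k=1$ and $s=1$, formula (2) becomes $f=n(n-2)(17n+14)/336$. The integrality of $j$ and $\hat A$ forces $n\equiv2\pmod{16}$ and places no restriction on $n\bmod 31$. Hence $32\mid2f$, and $2f\equiv18(w^3-w)\pmod{31}$ with $w=n-1$ arbitrary. The values mod 31 are
$$0,\ \pm1,\ \pm2,\ \pm3,\ \pm4,\ \pm5,\ \pm10,\ \pm11,\ \pm12,\ \pm14,\ \pm15.$$
This is exactly Kawakubo's list [K, Theorem 1].

## 6. Proof of Theorem 2

Let $k\ge3$. Every vector in $H/24H$ that is nonzero mod 2 and mod 3 lifts to a primitive vector. A prime power divides $d$ exactly when $t$ is a multiple of $\psi$ modulo that prime power. So we may solve (1) separately mod 3 and mod 8. Write $g_3=\gcd(d,3)$ and $g_2=\gcd(d,8)$.

**Modulo 3.** With $z=\psi+t$, equation (1) becomes $z\cdot z=t\cdot t$.

If $t=0$, a nonzero solution exists by the Chevalley–Warning theorem, and $g_3=3$.

If $t\ne0$, then $\psi=t$ gives $g_3=3$, and any solution $z$ outside the line through $t$ gives $g_3=1$. We show that such a $z$ exists. If $t\cdot t\ne0$, that line contains two solutions, while the total number of solutions is divisible by 3 by Chevalley–Warning. If $t\cdot t=0$, then $t$ lies in a hyperbolic plane, which contains a second isotropic line.

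**Modulo 8, odd form.** The function $G(\psi)=\psi\cdot(\psi-t)$ is always even. For $i\ge1$,
$$G(\psi+2^iw)\equiv G(\psi)+2^i\,t\cdot w\pmod{2^{i+1}}.$$
Since $t\notin2H$, every class mod 2 lifts to a solution mod 8. A class different from $0$ and $t$ gives $g_2=1$.

The summand $t^\perp$ has rank at least 2, so it contains some $y\not\equiv0,t\pmod2$. Since $t$ is characteristic, $y\cdot y$ is even. For $g=2,4,8$, the vector $\psi=t+gy$ has $G(\psi)=g^2\,y\cdot y\equiv0\pmod8$, and it gives $g_2=g$.

**Modulo 8, even form.** Here $k\ge4$. Write $t=2v$, $q(y)=y\cdot y/2$ and $z=\psi-v$. Equation (1) becomes
$$q(z)\equiv q(v)\pmod4.\tag{10}$$
We have $q(z+2w)\equiv q(z)+2z\cdot w\pmod4$. So every nonzero class $z\bmod2$ with $q(z)\equiv q(v)\pmod2$ lifts to a solution. Also, a nondegenerate quadratic form over $\mathbb F_2$ in at least four variables takes each value on at least five nonzero vectors.

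Suppose $v\notin2H$. Choosing a solution with $z\not\equiv0,v\pmod2$ gives $g_2=2$. We have $g_2>2$ exactly when $z=2w$ for some $w$, and then (10) says that $4\mid q(v)$, that is, $32\mid t\cdot t$. If this holds, $w=0$ gives $g_2=8$, and any $w\not\equiv0,v\pmod2$ gives $g_2=4$.

Suppose $v=2y$. The possible classes $\psi\bmod2$ are then exactly the nonzero zeros of $q\bmod2$. If $y\in2H$, then $g_2=8$. Otherwise $g_2=8$ when $\psi\equiv y\pmod2$, and $g_2=4$ for all other $\psi$. The latter case always occurs. The former occurs exactly when $q(y)$ is even, that is, when $64\mid t\cdot t$. This proves the table.

**Rank two.** An even unimodular form of rank two is hyperbolic, and exactly one class mod 2 has odd $q$. If $\varepsilon(M)=1$, then $q(v)$ is odd, so (10) forces $z\equiv v\pmod 2$. Then $\psi$ is not primitive. Hence $\varepsilon(M)=0$ whenever a total space exists, and Theorem 1 gives $E\simeq X_d$.

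**The counts.** For $k=2$, every $d$ occurs by the first construction in §7. This gives 13 types. For $k\ge3$, an odd form with $t\notin3H$ realizes all eight divisors of 24 with $\varepsilon=0$. The value $\varepsilon=1$ requires $k$ even and $\gcd(d,24)\in\{2,6\}$. Both values occur for a sum of hyperbolic planes with $t=(2,2,0,\dots,0)$. ∎

## 7. Proof of Theorem 4

**Necessity.** A free smooth action on a 3-connected 11-manifold makes it a total space over a closed smooth 3-connected $M$ of rank $k=r+1$. Apply Theorem 3.

If $\varepsilon(M)=1$, the form is even and its signature is a nonzero multiple of 8. So $k$ is even and at least 8.

If $r$ and $d$ are even, the form has odd rank and is therefore odd. Then $t=(n-1)\psi+dx\notin2H$ forces $n$ to be even. Every term of (2) is then even.

**Sufficiency.** Adding a hyperbolic plane orthogonal to $t$ and $\psi$ raises $r$ by 2 and preserves $d$, $\varepsilon$ and $f$. So it suffices to realize the permitted residues of $f$ modulo $\gcd(d,496)$ for $k=2,3$ with $\varepsilon=0$, and for $k=8$ with $\varepsilon=1$.

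For $k=2$, take a basis $\psi,x$ with Gram matrix
$$\begin{pmatrix}d+24j&1\\1&0\end{pmatrix},$$
and put $t=dx$. This vector is characteristic, and $t\cdot t=\sigma=0$. With $\alpha=x$ we get $n=1$ and $f=j$, which is arbitrary.

For the other two ranks, choose vectors $\psi,x$ forming part of a basis, and put $t=(n-1)\psi+dx$. Choosing $\alpha$ with $\alpha\cdot\psi=1$ and $\alpha\cdot x=0$ makes this the $n$ of formula (2). Set $b=\psi\cdot x$ and $a=x\cdot x$. Then
$$24j=(2-n)s-db,\qquad224\hat A=(n-1)^2s+2(n-1)db+d^2a-\sigma.\tag{11}$$
We need $t$ to be characteristic, $j$ and $\hat A$ to be integers, and $f$ to have a prescribed residue. We use three families.

**(A) $k=3$, $d$ even.** Take the sum of $\langle1\rangle$ and a hyperbolic plane, with $\psi=(1;2,2c)$ and $x=(0;0,1)$. Then $s=1+8c$, $b=2$, $a=0$ and $\sigma=1$. The vector $t$ is characteristic when $n$ is even.

**(B) $k=3$, $d$ odd.** Take $\left(\begin{smallmatrix}s&1\\1&0\end{smallmatrix}\right)\oplus\langle1\rangle$ with basis $\psi,\alpha,e$, and put $x=e+b\alpha$. Then $s$ and $b$ are arbitrary, and $a=\sigma=1$. The vector $t$ is characteristic when $n$ is odd and $j$ is an integer.

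**(C) $k=8$, $d\equiv2\pmod4$.** Take the $E_8$ lattice, so $\sigma=8$. The vector $t$ is characteristic when $n$ is odd. Over each $\mathbb Z_\ell$ this lattice is a sum of four hyperbolic planes. In hyperbolic bases $e_i,e_i'$, the vectors
$$\psi=e_1+\tfrac s2e_1',\qquad x=be_1'+e_2+\tfrac a2e_2'$$
realize any $(s,b,a)$ with $s,a\in2\mathbb Z_\ell$. Since $SL_8(\mathbb Z)\to SL_8(\mathbb Z/N)$ is onto, these values are realized modulo any $N$ by part of an integral basis.

In each family the requirements are congruences modulo powers of $2,3,7,31$. By the Chinese remainder theorem, it suffices to satisfy them over $\mathbb Z_\ell$ for each of these primes.

At the odd primes, $s$ is unrestricted in all three families. Fix any allowed $a$ and $b$.

- At 3, take $n=1$ and $s=db$. Then $j=0$.
- At 7, take $n=2$ and $s=\sigma-2db-d^2a$. Then $\hat A=0$.
- At 31, take $n=1$. Then $f=(s-db)/24+30(d^2a-\sigma)/224$, which takes every value as $s$ varies.

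It remains to work over $\mathbb Z_2$.

In family (B), take $n=5$, $s=(d^2-1)/8$ and $b=-3s/d$. Then $j=\hat A=0$. Since $d$ is odd, there is no condition on $f$ at 2.

In family (C), take $n=1$, $a=2$, $b=0$ and $s=24j$. Then $224\hat A=2d^2-8$ is divisible by 32, and $f=j+30\hat A$ is arbitrary.

In family (A), take $n\equiv2-2d\pmod8$. Choose any $\hat A\in\mathbb Z_2$ and solve the second equation of (11) for $s$. The solution satisfies $s\equiv1\pmod8$, and the first equation then gives $j\in\mathbb Z_2$. If $d\equiv2\pmod4$, only the parity of $f$ matters, and $f$ is even as required.

If $4\mid d$ in family (A), take $n=2$ or $n=10$. These choices give opposite parities of $j$, and (2) gives $f\equiv2j\pmod4$ for both. Increasing $\hat A$ by 1 changes $s$ and $j$ by multiples of 32. It therefore changes $f$ by $30n$ modulo 16, which is an odd multiple of 4. So $f$ takes every even value modulo 16.

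All the permitted residues of $f$ occur, and Theorem 3 identifies the total spaces with the manifolds listed. ∎
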